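# Darboux transformation with moving eigenvalues and a sharp Liouville theorem for the (2+1)-dimensional Schrödinger–Maxwell–Bloch equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an $N$-fold Darboux transformation (DT) of the (2+1)-dimensional Schrödinger–Maxwell–Bloch equation (SMBE) whose eigenvalues may depend on $y,t$ and may collide. It is regular everywhere. Every smooth solution that decays rapidly in $x$ and has no spectral singularities is a transform of a solution without eigenvalues, and this yields all reflectionless solutions. For a solution on $\mathbb R^3$ with $N$ eigenvalues we then prove an alternative: the eigenvalues are constant, or they sweep out the whole upper half-plane with at most $N$ exceptions. They are constant whenever the amplitude is $o(|y|^{1/(2N+1)}+|t|^{1/(2N)})$. Explicit solutions attain this rate for every $N$.

## 1. Introduction

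Much of the interest of integrable nonlinear equations lies in their exact solutions, and the DT is one of the simplest ways to produce them. Once a DT is known, it is natural to ask which solutions it reaches and which of them exist for all time. We study these questions for the SMBE, which describes pulses in a resonant nonlinear fibre [1], in its (2+1)-dimensional form [2].

Shaikhova, Yesmakhanova, Mamyrbekova and Myrzakulov [3] constructed a DT for this equation with constant spectral parameters, and applied it to zero and plane-wave seeds. Similar transformations are known for the Hirota–Maxwell–Bloch equation [4] and for the (2+1)-dimensional nonlinear Schrödinger equation (NLSE) [5].

The Lax pair also allows eigenvalues that obey $\lambda_t=2\lambda\lambda_y$. Solitons with such eigenvalues go back to Bogoyavlenskii [6]. For the (2+1)-dimensional NLSE they appear in [7, 8]; the example in [8] becomes singular in finite time. The closest construction to ours is that of Chvartatskyi, Müller-Hoissen and Stoilov [9], whose multisolitons of the NLSE are parametrized by solutions of Riemann equations. The description of solutions of the complex Burgers equation by analytic plane curves is also known, see [10].

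Thus the idea of moving eigenvalues is not new. What we add is a global theory, which we have not found in the literature even for the NLSE.

1. The DT is regular on $\mathbb R^3$ for every smooth seed, also where eigenvalues collide (Theorem 1).
2. It is complete, and it parametrizes all reflectionless solutions (Theorems 2 and 3).
3. Eigenvalues that move and exist for all time must fill the upper half-plane at a definite rate (Theorem 4). This gives our main result, a Liouville theorem with sharp exponents for every $N$ (Theorem 5).

Section 2 recalls the (1+1)-dimensional equation and its spectral problem. Section 3 introduces the (2+1)-dimensional equation and the motion of its eigenvalues. Section 4 contains the DT and its completeness. Section 5 treats the solutions and the Liouville theorem, and Section 6 concludes.

## 2. The Schrödinger–Maxwell–Bloch equation in 1+1 dimensions

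We consider the attractive interaction throughout. In 1+1 dimensions the SMBE is
$$iq_t+q_{xx}+2|q|^2q-2ip=0,\quad p_x-2i\omega p-2\eta q=0,\quad \eta_x+q^*p+p^*q=0,$$
with a real constant $\omega$. Its spectral problem is the Zakharov–Shabat system
$$\Psi_x=A\Psi,\qquad A=-i\lambda\sigma_3+A_0,\qquad A_0=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix}.\tag{2.1}$$
We write $\mathbb H=\{\operatorname{Im}\lambda>0\}$ and $f^*(\lambda)=\overline{f(\bar\lambda)}$. The following facts are standard, see [11].

For a Schwartz function $q$, (2.1) has Jost solutions
$$\varphi_-=e^{-i\lambda x}\mu_-,\qquad \varphi_+=e^{i\lambda x}\mu_+,$$
with $\mu_-\to e_1$ as $x\to-\infty$ and $\mu_+\to e_2$ as $x\to+\infty$. They are holomorphic in $\mathbb H$. Suppose that $q$ depends smoothly on parameters as a Schwartz function. Then the Volterra equations for $\mu_\pm$ show that they are smooth too. The two limits are approached faster than any power of $x$, with all derivatives, locally uniformly in $\lambda\in\mathbb H$ and the parameters.

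The function $a=\det(\varphi_-,\varphi_+)$ is jointly continuous in the parameters and $\lambda\in\overline{\mathbb H}\cup\{\infty\}$, and $a(\infty)=1$. Its zeros $\lambda_j\in\mathbb H$, counted with multiplicity, are the *eigenvalues*. Its real zeros are the *spectral singularities*. In their absence,
$$\int|q|^2dx=4\sum_j\operatorname{Im}\lambda_j-\frac1\pi\int_{\mathbb R}\log|a|^2d\lambda.\tag{2.2}$$
The potential is *reflectionless* if $|a|=1$ on $\mathbb R$.

An eigenfunction satisfies $(|\psi_1|^2-|\psi_2|^2)_x=2\operatorname{Im}\lambda_j|\psi|^2+4\operatorname{Re}(q\bar\psi_1\psi_2)$. Integrating over $x$ gives
$$\operatorname{Im}\lambda_j\le\sup_x|q|.\tag{2.3}$$

## 3. The (2+1)-dimensional Schrödinger–Maxwell–Bloch equation

The equation of [2, 3] is
$$\begin{aligned}iq_t+q_{xy}-vq-2ip&=0,& v_x+2(|q|^2)_y&=0,\\ p_x-2i\omega p-2\eta q&=0,& \eta_x+q^*p+p^*q&=0,\end{aligned}\tag{3.1}$$
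with $v$ and $\eta$ real. A *solution* will always mean a smooth solution on all of $\mathbb R^3$.

Put $\mathcal D=\partial_t-2\lambda\partial_y$, acting at fixed $\lambda$. Then (3.1) is equivalent to $[\partial_x-A,\mathcal D-B]=0$, where
$$B=B_0+\frac{iW}{\lambda+\omega},\qquad B_0=\begin{pmatrix}-iv/2&iq_y\\ iq_y^*&iv/2\end{pmatrix},\qquad W=\begin{pmatrix}\eta&-p\\-p^*&-\eta\end{pmatrix}.\tag{3.2}$$

Consider solutions for which $q$ is a smooth function of $(y,t)$ with values in the Schwartz space in $x$, and which have no spectral singularities at any $(y,t)$. By the continuity of $a$, the number $N$ of eigenvalues is finite and independent of $(y,t)$. We denote this class by $\mathcal S_N$. Radiation is allowed, and nothing is assumed as $y,t\to\infty$. In this class (3.1) shows that $v,\eta$ have limits as $x\to\pm\infty$ and that $p$ decays.

Let $\mathcal O$ be the ring of smooth functions of $(\lambda,x,y,t)\in\mathbb H\times\mathbb R^3$ that are holomorphic in $\lambda$.

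**Definition.** A *spectral polynomial* is a polynomial $P=\lambda^N-s\lambda^{N-1}+\cdots$ whose coefficients are smooth functions of $(y,t)\in\mathbb R^2$, whose roots lie in $\mathbb H$, and which satisfies
$$\mathcal DP=2s_yP.\tag{3.3}$$

At a simple root, (3.3) says that $\lambda_{j,t}=2\lambda_j\lambda_{j,y}$. Unlike this equation, (3.3) keeps its meaning when roots collide.

We write $f\equiv g$ if $(f-g)/P\in\mathcal O$. By Cauchy's formula, every $f\in\mathcal O$ is congruent to a unique polynomial of degree less than $N$, whose coefficients are smooth. A congruence can therefore be checked at each point $(x,y,t)$ in the ring $\mathbb C[\lambda]/(P)$. By (3.3), both $\partial_x$ and $\mathcal D$ preserve congruences.

Finally, set $w=y+2\lambda t$. The map $(\lambda,y,t)\mapsto(\lambda,w)$ is a diffeomorphism of $\mathbb H\times\mathbb R^2$ onto $\mathbb H\times\mathbb C$.

**Lemma 1.** *Consider elements of $\mathcal O$ that do not depend on $x$.*

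(a) *The equation $\mathcal Du=g$ is always solvable. The solutions of $\mathcal Du=0$ are the holomorphic functions of $(\lambda,w)$.*

(b) *Suppose that $\mathcal DG=cG$ and that $G$ has $N$ zeros in $\mathbb H$ for each $(y,t)$. Suppose that these stay in a compact subset of $\mathbb H$ while $(y,t)$ stays bounded. Then the monic polynomial $P$ with these zeros is spectral.*

(c) *Every spectral polynomial has the form $P=e^uG$ with $G$ holomorphic in $(\lambda,w)$.*

*Proof.* (a) The commuting vector fields $\partial_{\bar\lambda}$ and $\mathcal D$ annihilate $\lambda$ and $w$, so they span the antiholomorphic tangent space of $\mathbb H\times\mathbb C$. The $(0,1)$-form with values $0$ and $g$ on them is $\bar\partial$-closed. On $\mathbb H\times\mathbb C$ every such form is $\bar\partial$-exact [12].

(b) The power sums of the zeros are contour integrals, so $P$ is smooth. Since $G/P$ has no zeros, $P$ divides $\mathcal DP$. The polynomial $\mathcal DP$ has degree at most $N$, and its coefficient of $\lambda^N$ is $2s_y$.

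(c) Solve $\mathcal Du=2s_y$. ∎

**Lemma 2.** *For a solution in $\mathcal S_N$ we have $(\mathcal D-B)\varphi_\pm=c_\pm\varphi_\pm$ with $c_\pm\in\mathcal O$, and $P=\prod_j(\lambda-\lambda_j)$ is a spectral polynomial.*

*Proof.* The vector $(\mathcal D-B)\varphi_\pm$ solves (2.1). It decays as $x\to\pm\infty$, because $B$ is bounded in $x$. Its Wronskian with $\varphi_\pm$ therefore vanishes, which gives the first claim. Since $\operatorname{tr}B=0$, we get $\mathcal Da=(c_-+c_+)a$, and Lemma 1(b) applies. ∎

## 4. Darboux transformation

A *Darboux datum* for a solution of (3.1) is a pair $(P,\psi)$. Here $P$ is a spectral polynomial, and $\psi\in\mathcal O^2$ does not vanish at the roots of $P$ and satisfies
$$\det(\psi,\psi_x-A\psi)\equiv0,\qquad \det(\psi,\mathcal D\psi-B\psi)\equiv0.\tag{4.1}$$
For example, $\psi$ may be any nowhere vanishing solution of the Lax pair that is holomorphic in $\lambda\in\mathbb H$.

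The components of $\psi$ generate the unit ideal of $\mathbb C[\lambda]/(P)$. Hence $\det(\psi,\chi)\equiv0$ means that $\chi$ is a multiple of $\psi$ modulo $P$, and $c\psi\equiv0$ implies $c\equiv0$.

### 4.1 One-fold DT

Let $P=\lambda-\lambda_1(y,t)$ with $\lambda_1=\alpha+i\beta$, and evaluate $\psi$ at $\lambda_1$. The Darboux matrix is $T=\lambda I-M$, where
$$M=\bar\lambda_1I+2i\beta\,\frac{\psi\psi^\dagger}{|\psi|^2}.$$
The new fields are
$$q'=q+\frac{4\beta\psi_1\bar\psi_2}{|\psi|^2},\qquad v'=v-4\left(\beta\,\frac{|\psi_1|^2-|\psi_2|^2}{|\psi|^2}\right)_y,\qquad W'=(M+\omega)W(M+\omega)^{-1}.\tag{4.2}$$
For constant $\lambda_1$ this is the DT of [3]. For variable $\lambda_1$, only the traceless part of $M$ may enter $v'$. These formulas are the case $N=1$ of Theorem 1 below.

### 4.2 N-fold DT

Call a matrix polynomial *quaternionic* if it has the form $\begin{pmatrix}f&g\\-g^*&f^*\end{pmatrix}$. These polynomials form a real algebra that contains $A$ and $(\lambda+\omega)B$.

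**Lemma 3.** *Let $P$ be monic of degree $N$ with roots in $\mathbb H$, and let $\psi$ be nonzero at these roots. There is a unique quaternionic polynomial*
$$T=\lambda^NI+T_1\lambda^{N-1}+\dots+T_N\qquad\text{with}\qquad T\psi\equiv0.$$
*It depends smoothly on $P$ and $\psi \bmod P$, and $\det T=PP^*$. Every quaternionic $X$ with $X\psi\equiv0$ equals $YT$ for a quaternionic polynomial $Y$.*

*Proof.* Let $Z$ be quaternionic with $Z\psi\equiv0$. Multiplying by the adjugate shows that $P$ divides $\det Z=ff^*+gg^*$. This polynomial is real, so $PP^*$ divides it. If $\deg Z<N$, then $\det Z=0$. On the real axis this reads $|f|^2+|g|^2=0$, so $Z=0$.

Thus $Z\mapsto Z\psi\bmod P$ is injective on quaternionic polynomials of degree less than $N$. Its source and target both have real dimension $4N$, so it is bijective. Cramer's rule gives $T$ and its smoothness. Since $\det T$ is monic of degree $2N$ and divisible by $PP^*$, it equals $PP^*$.

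For the last claim, divide: $X=YT+Z$ with $\deg Z<N$. Then $Z\psi\equiv0$, so $Z=0$. ∎

Multiplying $\psi$ by a scalar that is invertible modulo $P$ does not change $T$. We also note that
$$T=\operatorname{diag}(P,P^*)\ \text{ for }\psi=e_1,\qquad T=\operatorname{diag}(P^*,P)\ \text{ for }\psi=e_2.\tag{4.3}$$

**Theorem 1.** *For any solution and any Darboux datum, the fields*
$$q'=q+2i(T_1)_{12},\qquad v'=v+4\big(\operatorname{Im}(T_1)_{11}\big)_y,\qquad W'=T(-\omega)WT(-\omega)^{-1}\tag{4.4}$$
*form a solution of (3.1), smooth on $\mathbb R^3$. Moreover,*
$$|q'-q|\le2m,\qquad m:=\operatorname{Im}s=\sum_j\operatorname{Im}\lambda_j,\tag{4.5}$$
*where the $\lambda_j$ are the roots of $P$.*

*Proof.* The matrix $T(-\omega)$ is $|P(-\omega)|>0$ times a unitary matrix. So the new fields are smooth, and $W'$ is Hermitian and traceless. By (4.1),
$$(T_x+TA)\psi=(T\psi)_x-T(\psi_x-A\psi)\equiv0,$$
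and in the same way $(\mathcal DT+TB)\psi\equiv0$.

Apply Lemma 3 to $T_x+TA$ and to $(\lambda+\omega)(\mathcal DT+TB)$. Both have degree at most $N+1$. We obtain
$$T_x+TA=A'T,\qquad \mathcal DT+TB=\tilde BT,$$
where $A'$ and $(\lambda+\omega)\tilde B$ are polynomials of degree at most one. The leading coefficients and the residue at $-\omega$ give
$$A'=A+i[\sigma_3,T_1],\qquad \tilde B=B_0-2T_{1,y}+\frac{iW'}{\lambda+\omega}.$$

From $\det T=PP^*$ we have $\operatorname{Re}(T_1)_{11}=-\operatorname{Re}s$. Put $\rho=2\operatorname{Re}s_y$ and $B'=\tilde B-\rho I$. Then $A'$ and $B'$ are exactly the matrices (2.1) and (3.2) built from (4.4). The operators $\partial_x-A'$ and $\mathcal D-\tilde B$ commute, being conjugates by $T$ of commuting operators. Since $\rho$ does not depend on $x$, $\partial_x-A'$ also commutes with $\mathcal D-B'$. This is (3.1).

For (4.5), consider $U=T/P^*$. It is holomorphic in $\mathbb H$ and unitary on $\mathbb R$, and
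$$U=I-iH/\lambda+O(\lambda^{-2}),\qquad H=i(T_1+\bar sI).$$
Unitarity shows that $H$ is Hermitian. The maximum principle gives $\|U\|\le1$ in $\mathbb H$, and taking $\lambda\to i\infty$ gives $H\ge0$. Since $\operatorname{tr}H=2m$, we have $|(T_1)_{12}|=|H_{12}|\le m$. ∎

### 4.3 Completeness

In 1+1 dimensions it is standard that a DT built from bound states removes the eigenvalues. We now do this for all $(y,t)$ at once.

**Theorem 2.** *Every solution in $\mathcal S_N$ is the $N$-fold DT of a solution in $\mathcal S_0$. The polynomial $P$ of the datum is its eigenvalue polynomial.*

*Proof.* By Lemma 2, $(P,\varphi_-)$ is a Darboux datum. Since $\det(\varphi_-,\varphi_+)=a\equiv0$, there is a unique polynomial $\kappa$ of degree less than $N$ with
$$\varphi_-\equiv\kappa\varphi_+.\tag{4.6}$$
It is invertible modulo $P$. It is smooth because it solves an injective linear system with smooth coefficients. Differentiating (4.6) gives $\kappa_x=0$.

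Let $T$ be the Darboux matrix of this datum. It can be computed from either $\mu_-$ or $\mu_+$. By (4.3) and Section 2, $T$ tends to $\operatorname{diag}(P,P^*)$ as $x\to-\infty$ and to $\operatorname{diag}(P^*,P)$ as $x\to+\infty$, rapidly and with all derivatives. Hence $q'$ is a Schwartz function of $x$, smoothly in $(y,t)$, and its Jost solutions are $\varphi'_\pm=T\varphi_\pm/P$. Therefore
$$a'=aP^*/P.\tag{4.7}$$
This function has no zeros in $\overline{\mathbb H}$, so the primed solution lies in $\mathcal S_0$.

It remains to invert the transformation. The adjugate $\hat T=PP^*T^{-1}$ is monic and quaternionic. Using $\mathcal D(PP^*)=2\rho PP^*$, we find
$$\hat T_x+\hat TA'=A\hat T,\qquad \mathcal D\hat T+\hat TB'=(B+\rho)\hat T,\qquad \hat T\varphi'_\pm=P^*\varphi_\pm.\tag{4.8}$$
Put $\psi'=\varphi'_--\kappa\varphi'_+$. Then $\psi'_x=A'\psi'$ and $\hat T\psi'\equiv0$. The vectors $\psi'$ and $\varphi'_+$ form a basis, because $a'\ne0$.

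Write $(\mathcal D-B')\psi'=c\psi'+c'\varphi'_+$. By (4.8),
$$c'P^*\varphi_+\equiv\hat T(\mathcal D-B')\psi'=(\mathcal D-B-\rho)(\hat T\psi')\equiv0,$$
so $c'\equiv0$. Thus $(P,\psi')$ is a datum for the primed solution. Its Darboux matrix is $\hat T$ by uniqueness, and by (4.8) the transform is the original solution. ∎

## 5. Solutions

### 5.1 Solutions on a periodic background

Take the plane-wave seed
$$q=de^{i\vartheta},\quad v=v_0,\quad p=ifq,\quad \eta=1,\qquad \vartheta=k_1x+k_2y+k_3t,$$
with real constants such that $f(2\omega-k_1)=2$ and $k_3=2f-k_1k_2-v_0$. Substitution shows that a fundamental solution of the Lax pair is
$$\Phi=e^{i\vartheta\sigma_3/2}\exp\big((x+\nu t)K\big),\qquad K=\begin{pmatrix}-i(\lambda+k_1/2)&d\\-d&i(\lambda+k_1/2)\end{pmatrix},\qquad \nu=\frac f{\lambda+\omega}-k_2.$$
It is holomorphic in all of $\mathbb H$, including the branch point of the background spectrum.

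Let $P$ be any spectral polynomial, and let $h(\lambda,w)$ be a holomorphic vector that does not vanish at its roots. Then $(P,\Phi h)$ is a Darboux datum. The resulting solution is smooth on $\mathbb R^3$, even where a root of $P$ crosses the background spectrum.

### 5.2 Soliton solutions

Call a solution in $\mathcal S_N$ *normalized* if $\eta(-\infty)=1$ and $v(-\infty)+v(+\infty)=0$, where the limits are taken in $x$.

**Theorem 3.** *The normalized reflectionless solutions in $\mathcal S_N$ are exactly the transforms of the seed $q=p=v=0$, $\eta=1$ by the data*
$$\psi=\begin{pmatrix}1\\\gamma\end{pmatrix},\qquad \gamma=F(\lambda,y+2\lambda t)\exp\Big(2i\lambda x-\frac{2it}{\lambda+\omega}\Big).\tag{5.1}$$
*Here $P$ is any spectral polynomial of degree $N$, and $F$ is any holomorphic function on $\mathbb H\times\mathbb C$ that does not vanish at the roots of $P$. The solution determines $P$ and $F\bmod P$.*

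*Proof.* Start from such a solution and follow the proof of Theorem 2. By (4.7) and (2.2), $q'=0$. Then (3.1) gives $p'=0$ and shows that $v',\eta'$ do not depend on $x$.

The limits of $T$ are diagonal, so $\eta'(-\infty)=\eta(-\infty)$ and $v'(\pm\infty)=v(\pm\infty)\pm4m_y$. The normalization now gives $v'=0$ and $\eta'=1$.

The vector $\psi'$ is proportional to $(1,-\kappa e^{2i\lambda x})$. Condition (4.1) says that $f=-\kappa e^{2it/(\lambda+\omega)}$ satisfies $\mathcal Df\equiv0$. Write $P=e^uG$ as in Lemma 1(c), so that $\mathcal Df=Gg$ with $g\in\mathcal O$. Solve $\mathcal Du_1=g$. Then $F=f-Gu_1$ is holomorphic in $(\lambda,w)$ and $F\equiv f$. This gives (5.1).

Conversely, (5.1) satisfies (4.1). Modulo $P$, $\gamma$ decays exponentially as $x\to+\infty$, and its inverse does so as $x\to-\infty$. The same holds for all derivatives, locally uniformly in $(y,t)$. By (4.3), $T$ tends to $\operatorname{diag}(P,P^*)$ at $+\infty$ and to $\operatorname{diag}(P^*,P)$ at $-\infty$.

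The transform therefore decays in $x$ and is normalized. Its Jost solutions are $\varphi_-=e^{-i\lambda x}Te_1/P^*$ and $\varphi_+=e^{i\lambda x}Te_2/P^*$. Hence $a=P/P^*$, so it is reflectionless with eigenvalue polynomial $P$. Finally, $T\psi\equiv0$ is (4.6) with $\kappa\equiv-\gamma e^{-2i\lambda x}$, which recovers $F\bmod P$. ∎

For $N=1$ and $F=1$, put $\xi+i\theta=-2i\lambda_1x+2it/(\lambda_1+\omega)$. Then (4.2) gives
$$\begin{aligned}q&=2\beta e^{i\theta}\operatorname{sech}\xi,& v&=-4(\beta\tanh\xi)_y,\\ p&=\frac{iq\,(\alpha+\omega+i\beta\tanh\xi)}{|\lambda_1+\omega|^2},& \eta&=1-\frac{2\beta^2\operatorname{sech}^2\xi}{|\lambda_1+\omega|^2}.\end{aligned}\tag{5.2}$$

Nonconstant spectral polynomials exist for every $N$. Consider the two equations
$$(y+2\lambda t)^{2N}+\lambda^{2N}+1=0,\tag{5.3}$$
$$\lambda^{2N+1}+i=y+2\lambda t.\tag{5.4}$$
Neither has a real root $\lambda$, and their leading coefficients in $\lambda$ never vanish. So the number of roots in $\mathbb H$ is independent of $(y,t)$. At $y=t=0$ it equals $N$ in both cases. By Lemma 1(b), these roots define spectral polynomials.

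For $N=1$, equation (5.3) describes a conic without real points, as in Bryant's work on Finsler geometry [13]. It gives
$$\lambda_1=\frac{-2yt+i\sqrt{1+y^2+4t^2}}{1+4t^2}.$$
With this $\lambda_1$, (5.2) is an elementary soliton whose eigenvalue moves but which never breaks.

### 5.3 The Liouville theorem

Both examples have unbounded eigenvalues. We show that this cannot be avoided.

**Theorem 4.** *Let $P$ be a spectral polynomial of degree $N$ that is not constant in $(y,t)$.*

(i) *With at most $N$ exceptions, every $\lambda_0\in\mathbb H$ is a root of $P$ at some point $(y,t)$. Unless it is a root at every point, it is a root at no more than $2N$ points.*

(ii) *There is a constant $C$ such that, for every large $R$, the number $iR$ is a root of $P$ at a point with $|y|\le CR^{2N+1}$ and $|t|\le CR^{2N}$.*

*Proof.* Write $P=e^uG$. The zero set of $G$ is a closed analytic curve in $\mathbb H\times\mathbb C$. Let $X$ be the normalization of one of its irreducible components. It is a connected Riemann surface. It carries the holomorphic functions $\lambda,w$ and the smooth functions
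$$t=\frac{\operatorname{Im}w}{2\operatorname{Im}\lambda},\qquad y=\operatorname{Re}w-2t\operatorname{Re}\lambda.$$
The map $(\lambda,w):X\to\mathbb H\times\mathbb C$ is proper. So is $(y,t):X\to\mathbb R^2$, because the roots of $P$ vary continuously in $\mathbb H$.

For real $y_0,t_0$, the function $w-y_0-2t_0\lambda$ vanishes exactly on the finite fibre over $(y_0,t_0)$. By properness and Rouché's theorem, its number $n\ge1$ of zeros does not depend on $(y_0,t_0)$. This is the intersection number of the component with the line $w=y_0+2t_0\lambda$. Since $G$ has $N$ zeros on that line, the numbers $n$ of all components add up to at most $N$.

If $\lambda$ is constant on $X$, its value is a root at every $(y,t)$. If this happened on all components, $P$ would be constant. From now on let $X$ be any component on which $\lambda$ is not constant.

**Step 1. The function $\lambda$ takes each value at most $2n$ times.**

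After a small change of the value $\lambda_0$, it suffices to bound the number $\ell$ of any distinct simple $\lambda_0$-points $z_1,\dots,z_\ell$. Let $\tau$ be large, with $\pm\tau$ regular values of $t$ (Sard's theorem). Put
$$f_\pm=\lambda\mp\frac w{2\tau},\qquad\text{so that}\qquad \operatorname{Im}f_\pm=\Big(1\mp\frac t\tau\Big)\operatorname{Im}\lambda.$$
Both functions map the strip $\{|t|<\tau\}$ into $\mathbb H$. On the smooth curve $\Gamma_\pm=\{t=\pm\tau\}$ we have $f_\pm=\mp y/(2\tau)$ and $df_\pm\ne0$. Thus $f_\pm:\Gamma_\pm\to\mathbb R$ is an $n$-sheeted covering.

Let $\Omega=\{|t|<\tau,\ |y|<Y\}\subset X$, with $\pm Y$ regular values of $y$. This set is relatively compact and has piecewise smooth boundary. Let $h_+$, $h_-$ and $h_0$ be the harmonic measures in $\Omega$ of the boundary parts $t=\tau$, $t=-\tau$ and $|y|=Y$. Their sum is $1$.

The function $b=\log|f_++i|+\log|f_-+i|$ is harmonic and nonnegative on the closed strip. It tends to infinity there as $|y|\to\infty$, since a bound on $b$ bounds $f_\pm$, hence $\lambda$, $w$ and $y$. The maximum principle gives
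$$h_0\le b\Big/\min_{|y|=Y,\ |t|\le\tau}b.$$
We may therefore choose $Y=Y(\tau)\ge\tau$ so that $h_0(z_j)\le1/\tau$ for all $j$.

As $\tau\to\infty$, $f_\pm\to\lambda$ locally uniformly. So there are distinct points $z_j^\pm\to z_j$ with $f_\pm(z_j^\pm)=\lambda_0$. Let $g$ be the Green function of $\Omega$, taken as zero between different components. The maximum principle gives Lindelöf's inequality
$$\sum_jg(z_j^\pm,\cdot)\le\log\left|\frac{f_\pm-\bar\lambda_0}{f_\pm-\lambda_0}\right|\quad\text{in }\Omega.$$
Both sides vanish on $\Gamma_\pm\cap\partial\Omega$, so the same inequality holds for their inner normal derivatives there. Integrating these derivatives and dividing by $2\pi$, we get
$$\sum_jh_\pm(z_j^\pm)\le\frac1{2\pi}\int_{\Gamma_\pm}\frac{2\operatorname{Im}\lambda_0}{|f_\pm-\lambda_0|^2}\,|df_\pm|=n.$$

The functions $h_\pm$ are harmonic and bounded by $1$ on fixed neighbourhoods of the $z_j$. Hence $h_\pm(z_j^\pm)-h_\pm(z_j)\to0$, and
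$$\ell=\sum_j(h_++h_-+h_0)(z_j)\le2n+o(1).$$

**Step 2. Outside a set $E$ of at most $n$ points, all values are taken equally often.**

Let $k\le2n$ be the largest number of times that $\lambda$ takes a value. Let $V$ be the open set of values taken $k$ times, and let $E=\mathbb H\setminus V$. For $\lambda\in V$, let $w_1(\lambda),\dots,w_k(\lambda)$ be the values of $w$ at the $k$ preimages. Their symmetric functions are holomorphic on $V$. If $\lambda\in V$ tends to a point of $E$, then $\max_j|w_j|\to\infty$. Otherwise properness would give $k$ preimages of the limit point.

Let $\lambda_0\in E$ be a boundary point of $V$. Choose $w_0$ so that $(\lambda_0,w_0)$ is not on the component. On a small disc about $\lambda_0$, the distances $|w_j-w_0|$ are bounded below. Define a function on this disc to be $\prod_j(w_j-w_0)^{-1}$ on $V$ and $0$ on $E$. It is continuous, and it is holomorphic off its zero set. By Radó's theorem [14], such a function is holomorphic. So $\lambda_0$ is an isolated point of $E$. Since $\mathbb H$ is connected, $E$ is discrete.

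Near $\lambda_0\in E$, the $w_j$ split into those that stay bounded and those that tend to infinity. Take the product of $w_j-y_0$ over the second group, for real $y_0$. It has a pole at $\lambda_0$. For large $y_0$ its winding number on a fixed small circle about $\lambda_0$ is zero, so it also has a zero inside. Thus $w$ takes every large real value at some point with $\lambda$ near $\lambda_0$. Each real value is taken only $n$ times, so $|E|\le n$.

Steps 1 and 2 prove (i).

**Step 3. The product $Q=\prod_jw_j$ satisfies $|Q(iR)|\le CR^{k+2n}$ for large $R$.**

For real $r$, let $\Pi_r(\lambda)$ be the monic polynomial of degree $n$ whose roots are the values of $\lambda$ at the zeros of $w-r$. It depends continuously on $r$. For $r\ge0$ put
$$\mathcal F_r=\prod_{j=1}^k\Big(1-\frac{r^2}{w_j^2}\Big),\qquad \mathcal G_r=\frac{\Pi_r\Pi_r^*\,\Pi_{-r}\Pi_{-r}^*}{(\Pi_0\Pi_0^*)^2}.$$
At points of $E$, the unbounded $w_j$ contribute factors that tend to $1$. So $\mathcal F_r$ is meromorphic in $\mathbb H$, with the same zeros and poles there as $\mathcal G_r$. The quotient $\mathcal F_r/\mathcal G_r$ is holomorphic, has no zeros, and equals $1$ at $r=0$. By Cauchy's formula it is jointly continuous in $(r,\lambda)$. Let $L_r$ be its continuous logarithm, with $L_0=0$.

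Fix $r$. The roots of all $\Pi_{r'}$ with $|r'|\le r$, together with $E$, form a compact subset of $\mathbb H$. Outside this set no $w_j$ lies in $[-r,r]$. Hence $1-r'^2/w_j^2$ avoids $(-\infty,0]$ for $0\le r'\le r$, and
$$L_r=\sum_j\operatorname{Log}\Big(1-\frac{r^2}{w_j^2}\Big)-\log\mathcal G_r.$$
Here $\operatorname{Log}$ is the principal branch, and $\log\mathcal G_r$ is continued from $r=0$. Every $\mathcal G_{r'}$ is positive on $\mathbb R\cup\{\infty\}$. Therefore $\operatorname{Im}\log\mathcal G_r\to0$ at the boundary of $\mathbb H$, including $\infty$. The maximum principle gives
$$|\operatorname{Im}L_r|\le k\pi\quad\text{in }\mathbb H,$$
with a bound that does not depend on $r$.

Thus $e^{L_r/2k}$ is constant or maps $\mathbb H$ into the right half-plane. Fix $R_0$ so that $iR_0$ lies above $E$ and above the roots of $\Pi_0$. For $R>R_0$ and large $r$, the Schwarz–Pick lemma gives
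$$\left|\frac{\mathcal F_r(iR)}{\mathcal F_r(iR_0)}\right|\ge\Big(\frac{R_0}R\Big)^{2k}\left|\frac{\mathcal G_r(iR)}{\mathcal G_r(iR_0)}\right|.\tag{5.5}$$

Now let $r\to\infty$ with $R$ fixed. The left side tends to $|Q(iR_0)/Q(iR)|^2$. On the right, the denominator of $\mathcal G_r$ contributes at least $cR^{-4n}$, with $c>0$ independent of $R$. Each root $\mu$ of $\Pi_{\pm r}$ contributes the factor
$$\left|\frac{(iR-\mu)(iR-\bar\mu)}{(iR_0-\mu)(iR_0-\bar\mu)}\right|.$$
These roots can accumulate only on $\mathbb R\cup\{\infty\}\cup E$, because the $w_j$ are locally bounded on $V$. For real $\mu$ the factor is $(R^2+\mu^2)/(R_0^2+\mu^2)\ge1$. At $\mu=\infty$ it is $1$. For $\mu$ in the finite set $E$ it is at least $1$ once $R$ is large. So (5.5) yields $|Q(iR)|^2\le CR^{2k+4n}$, as claimed.

It follows that some $w_j(iR)$ has modulus at most $CR^{1+2n/k}\le CR^{2N+1}$. At the corresponding point, $y=\operatorname{Re}w_j$ and $t=\operatorname{Im}w_j/(2R)$. This proves (ii). ∎

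The bound $2N$ in (i) is attained by (5.3), since $w^{2N}=-1-\lambda_0^{2N}$ has $2N$ distinct solutions for generic $\lambda_0$. We can now prove the main result.

**Theorem 5.** *Let $N\ge1$, and suppose that a solution in $\mathcal S_N$ satisfies*
$$\sup_x|q(x,y,t)|=o\big(|y|^{1/(2N+1)}+|t|^{1/(2N)}\big)\qquad\text{as }|y|+|t|\to\infty.\tag{5.6}$$
*Then its eigenvalues are constant, and it is the DT, with constant spectral parameters, of a solution without eigenvalues. For every $N$ this becomes false if $o$ is replaced by $O$, even for reflectionless solutions.*

*Proof.* Suppose that the eigenvalue polynomial is not constant. By Lemma 2 and Theorem 4(ii), for every large $R$ there is a point $(y_R,t_R)$ at which $iR$ is an eigenvalue and
$$|y_R|^{1/(2N+1)}+|t_R|^{1/(2N)}\le C'R.$$
By (2.3), $\sup_x|q|\ge R$ at this point. In particular these points tend to infinity, and we have a contradiction with (5.6). So $P$ is constant, and Theorem 2 gives the representation.

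For sharpness, apply Theorem 3 with $F=1$ and the polynomial defined by (5.4). Its roots are not constant. They satisfy $|\lambda|^{2N+1}\le2|t||\lambda|+|y|+1$. By (4.5), the solution obeys
$$|q|\le2N\max\big\{(2|y|+2)^{1/(2N+1)},\ (4|t|)^{1/(2N)}\big\}.\qquad∎$$

**Corollary.** *The normalized reflectionless solutions in $\mathcal S_N$ with bounded $q$ are exactly those given by (5.1) with*
$$P=\prod_{j=1}^N(\lambda-\lambda_j),\qquad F=\exp\sum_{l=0}^{N-1}\lambda^lg_l(w).$$
*Here $\lambda_1,\dots,\lambda_N\in\mathbb H$ are constants, not necessarily distinct, and $g_0,\dots,g_{N-1}$ are entire functions.*

*Proof.* These solutions are bounded by (4.5). Conversely, a bounded solution has constant $P$ by Theorem 5. The function $F$ has no zeros on the lines $\{\lambda_j\}\times\mathbb C$. So $\log F$ has a Taylor expansion in $\lambda-\lambda_j$ whose coefficients are entire in $w$. Hermite interpolation at the roots of $P$ gives the $g_l$. ∎

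The one-soliton ansatz of [3] is the case $N=1$ with $g_0$ affine. Curved solitons of the type considered in [8] correspond to general $g_0$.

## 6. Conclusion

We have extended the DT of the (2+1)-dimensional SMBE to moving and colliding eigenvalues. The extended transformation reaches every solution of class $\mathcal S_N$ from a seed without eigenvalues, and it gives all reflectionless solutions. Constant spectral parameters suffice for every solution in this class whose amplitude is $o(|y|^{1/(2N+1)}+|t|^{1/(2N)})$. At exactly this rate, solitons appear whose eigenvalues move for all time without breaking.

The proofs also cover the (2+1)-dimensional NLSE: take $p=\eta=0$ and omit the terms containing $\omega$. We have not treated the repulsive interaction, or solutions with spectral singularities, for which the number of eigenvalues may change.

## References

[1] A. I. Maimistov, E. A. Manykin, Zh. Eksp. Teor. Fiz. 85 (1983) 1177.

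[2] R. Myrzakulov, G. Mamyrbekova, G. Nugmanova, M. Lakshmanan, *Integrable (2+1)-dimensional spin models with self-consistent potentials*, Symmetry 7 (2015) 1352.

[3] G. Shaikhova, K. Yesmakhanova, G. Mamyrbekova, R. Myrzakulov, *Darboux transformation and solutions of the (2+1)-dimensional Schrödinger–Maxwell–Bloch equation*, arXiv:1402.4669.

[4] K. Yesmakhanova, G. Shaikhova, K. Zhussupbekov, R. Myrzakulov, *The (2+1)-dimensional Hirota–Maxwell–Bloch equation: Darboux transformation and soliton solutions*, arXiv:1404.5613.

[5] H.-Q. Zhang, X.-L. Liu, L.-L. Wen, *Soliton, breather, and rogue wave for a (2+1)-dimensional nonlinear Schrödinger equation*, Z. Naturforsch. A 71 (2016), doi:10.1515/zna-2015-0408.

[6] O. I. Bogoyavlenskii, *Breaking solitons in 2+1-dimensional integrable equations*, Russian Math. Surveys 45:4 (1990) 1.

[7] Z. Jiang, R. K. Bullough, *Integrability and a new breed of solitons of an NLS type equation in 2+1 dimensions*, Phys. Lett. A 190 (1994) 249.

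[8] R. Myrzakulov, S. Vijayalakshmi, R. N. Syzdykova, M. Lakshmanan, *On the simplest (2+1) dimensional integrable spin systems and their equivalent nonlinear Schrödinger equations*, J. Math. Phys. 39 (1998) 2122.

[9] O. Chvartatskyi, F. Müller-Hoissen, N. Stoilov, *"Riemann equations" in bidifferential calculus*, arXiv:1409.1154.

[10] R. Kenyon, A. Okounkov, *Limit shapes and the complex Burgers equation*, Acta Math. 199 (2007) 263.

[11] L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.

[12] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, North-Holland, 1990.

[13] R. L. Bryant, *Projectively flat Finsler 2-spheres of constant curvature*, Selecta Math. 3 (1997) 161.

[14] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987, Chapter 12.
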